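\documentclass[pre,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Provably Near-Minimal Sensor Locations for Classification and Reconstruction from Learned Nonlinear Libraries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider how few point sensors are needed to identify the dynamical regime of a complex system, reconstruct its state, and evaluate its nonlinear terms, given a library of $J$ regimes with at most $r$ modes each. Sargsyan, Brunton and Kutz proposed discrete empirical interpolation points for these tasks and found them to be nearly optimal in numerical tests. Here, near-optimality is made a theorem for a different selection rule. For every library and all attainable noise tolerances, a randomized algorithm meets the tolerances in expected polynomial time, with at most $14r+16\ln J+32$ times the smallest possible number of sensors. No incoherence or conditioning assumption is required. The best polynomial-time guarantee we know of in the literature gives a factor of order $J$. It is also shown that neither the linear dependence on $r$ nor the logarithmic dependence on $J$ can be improved unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and that the interpolation points can require $J$ sensors when $O(\log J)$ suffice.
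\end{abstract}

\maketitle

\section{Introduction}

Many physical systems are expensive to simulate and to instrument, although their dynamics are organized by a few coherent structures. These structures change as bifurcation parameters vary. A useful sensor array must therefore recognize which regime is active and then supply enough information to run a reduced order model (ROM) for that regime. Since the array is installed before the regime is known, the same locations have to serve every regime.

Sargsyan, Brunton and Kutz~\cite{SBK} addressed this problem by learning libraries for both the state and the nonlinear terms. They placed sensors at the points chosen by the discrete empirical interpolation method (DEIM), and described these locations as nearly optimal on the evidence of computations with the cubic-quintic Ginzburg-Landau equation. In this manuscript, we determine how close to optimal an efficient placement method can be guaranteed to come. Specifically, we give (i) an algorithm that is within a factor $O(r+\log J)$ of the smallest adequate array for every library, (ii) a comparison of the resulting array with all competing sensors and decoders, and (iii) a proof that both terms in this factor are necessary.

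\subsection{Dimensionality Reduction}

The proper orthogonal decomposition (POD) assigns a low-dimensional subspace to each regime~\cite{HLBR}. A collection of such subspaces can be used to classify sparse measurements~\cite{BTBK,SBK}, and related libraries have been built from dynamic modes~\cite{Kramer}. The underlying signal model is a union of subspaces. Lu and Do~\cite{LuDo} and Blumensath and Davies~\cite{BD} showed that stable sampling of such a model is governed by the differences between its elements. We adopt their criterion for reconstruction and ask for the fewest grid points that satisfy it.

\subsection{Sparse Sampling}

For a single subspace, DEIM~\cite{deim} and its pivoted QR variants~\cite{qdeim,Manohar} come with bounds on the interpolation error. For many subspaces, sufficient sample sizes follow from Christoffel sampling~\cite{ACD}, universal discretization~\cite{DKT}, or the recent higher-rank Kadison--Singer theorem~\cite{Kathuria}. These sizes are controlled by the largest leverage scores of the library. They are not comparisons with the best array for the library at hand, which may be exponentially smaller (Sec.~\ref{sec:model}).

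Two lines of work do make such a comparison. Otto and Rowley~\cite{OR} showed that standard methods can use far too many sensors, and gave greedy algorithms with near-minimality guarantees for a finite collection of differences between states. Resolving all differences between two subspaces in this way takes a collection whose size is exponential in $r$. The second line is the rounding of semidefinite relaxations~\cite{ALSW,LZ}. Lau and Zhou~\cite{LZ} round a fractional design of size $k$ in $\mathbb{R}^D$ to a set of size $O(k+D)$ whose Gram matrix dominates that of the design. Applied to the span of an entire real library, this gives $O(k_*+Jr)$ sensors when $k_*$ is optimal. Since $k_*$ can be of order $r$, the guaranteed factor is $O(J)$. This is the best polynomial-time guarantee for general libraries that we are aware of. Our result makes the dependence on $J$ logarithmic.

On the negative side, inapproximability is known for minimal reachability~\cite{JOPT} and for experimental design under partition constraints~\cite{BX}. Here we obtain lower bounds that match the algorithm in each of the two parameters of a library.

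\subsection{Physical Interpretation}

DEIM looks for the point at which one mode is worst explained by its predecessors. This favors features that are private to a single regime, whereas a small array needs locations that are informative for many regimes at once. Our method repeatedly finds a pair of states that a trial array fails to separate, and favors all locations where those states differ. Locations that resolve many such ambiguities accumulate weight.

The reweighting loop is adapted from Clarkson~\cite{Clarkson} and Br\"onnimann and Goodrich~\cite{BG}. The treatment of heavily weighted points follows the knapsack-cover technique~\cite{Carr}, which gives a logarithmic factor for scalar covering constraints~\cite{KY}. The main new ingredient is a determinant estimate that handles the continuum of states in a subspace with no loss in the tolerances.

The paper is organized as follows. Section~\ref{sec:background} sets up the problem and states the main results, and Sec.~\ref{sec:model} presents a library on which DEIM is far from optimal. The determinant estimate is derived in Sec.~\ref{sec:libs} and used for sensor selection in Sec.~\ref{sec:sensors}. Classification and reconstruction are treated in Secs.~\ref{sec:class} and \ref{sec:recon}. The lower bounds are proved in Sec.~\ref{sec:limits}, and Sec.~\ref{sec:conclusion} concludes.

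\section{Background for Model Reduction}\label{sec:background}

\subsection{POD}

Consider a spatially discretized system
\begin{equation}
 \frac{d{\bf u}}{dt}={\bf L}{\bf u}+F({\bf u}),\qquad {\bf u}\in\mathbb{C}^n,
\end{equation}
with $J\ge2$ parameter regimes. For regime $j$, the leading POD modes of the state form the columns of ${\bf\Phi}_j$ and span a subspace $V_j$. The leading modes of the nonlinear term form the columns of ${\bf\Xi}_j$ and span a subspace $W_j$. We assume only that these subspaces have dimensions between $1$ and $r$. Their bases need not be orthonormal. All norms are Euclidean.

\subsection{DEIM}

Given vectors ${\boldsymbol\xi}_1,{\boldsymbol\xi}_2,\dots$, DEIM first selects the location of the largest entry of $|{\boldsymbol\xi}_1|$. At step $j$ it interpolates ${\boldsymbol\xi}_j$ by the preceding vectors at the points already chosen, and selects the location of the largest residual~\cite{deim}. In Ref.~\cite{SBK} this rule is applied to the nonlinear modes of individual regimes and to their concatenation.

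For a set $T$ of sensors, let ${\bf P}={\bf P}_T$ restrict a vector to the entries in $T$. The nonlinear term $F$ in regime $j$ is then approximated by
\begin{equation}\label{eq:deim}
 \widehat F={\bf\Xi}_j({\bf P}{\bf\Xi}_j)^\dagger{\bf P}F,
\end{equation}
where $\dagger$ denotes the pseudo-inverse.

\subsection{Application to ROMs}

The quality of an array is measured by three numbers:
\begin{align}
 \rho(T)&=\min_{j,j'}\ \inf_{\substack{{\bf u}\in V_j,\,{\bf v}\in V_{j'}\\ {\bf u}\ne{\bf v}}}
 \frac{\|{\bf P}({\bf u}-{\bf v})\|}{\|{\bf u}-{\bf v}\|},\\
 \gamma(T)&=\min_{j\ne j'}\ \inf_{\substack{{\bf u}\in V_j,\,{\bf v}\in V_{j'}\\ {\bf u}\ne0}}
 \frac{\|{\bf P}({\bf u}-{\bf v})\|}{\|{\bf u}\|},\\
 \nu(T)&=\min_j\ \inf_{0\ne{\bf w}\in W_j}\frac{\|{\bf P}{\bf w}\|}{\|{\bf w}\|}.
\end{align}
They control reconstruction, classification and the approximation (\ref{eq:deim}), respectively. Sections~\ref{sec:class} and \ref{sec:recon} show that $\gamma$ and $\rho$ determine the best performance of any decoder to within a factor of two.

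Fix nonnegative thresholds $\rho_0,\gamma_0,\nu_0$, not all zero. Call $T$ \emph{adequate} if
\begin{equation}\label{eq:adequate}
 \rho(T)\ge\rho_0,\qquad\gamma(T)\ge\gamma_0,\qquad\nu(T)\ge\nu_0 .
\end{equation}
We suppose that the full grid is adequate, and write $k_*$ for the smallest size of an adequate set. For statements about running time, the real and imaginary parts of the data are rational.

\begin{theorem}\label{thm:main}
For every library, the algorithm in Table~\ref{table:alg} stops in expected polynomial time. It always returns an adequate set $T$ and an integer $k\le k_*$ such that
\begin{equation}\label{eq:main}
 |T|\le(14r+16\ln J+32)\,k .
\end{equation}
\end{theorem}

The integer $k$ is a certified lower bound on the optimum. The next result shows that the order of the factor cannot be reduced.

\begin{theorem}\label{thm:hard}
Fix $\theta\ge1$ and $J_0$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm finds adequate sets of size
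\begin{itemize}
\item[(a)] at most $\frac13(\ln J)\,k_*$ for all libraries with $J\ge J_0$ and $r=1$, or
\item[(b)] at most $\frac1{100}\,r\,k_*$ for all libraries with $J\ge J_0$ and $r\ge(\ln J)^\theta$.
\end{itemize}
This holds for real libraries, with only $\rho$ or only $\gamma$ constrained, and even if the output may miss the thresholds by a factor $n^{1/5}$. For deterministic algorithms it suffices to assume $\mathrm{P}\ne\mathrm{NP}$.
\end{theorem}

\section{Model Problem}\label{sec:model}

A simple library shows why a new selection rule is needed. Let $n_0=\lceil16\ln J\rceil$, and choose unit vectors ${\bf z}_j\in\{\pm n_0^{-1/2}\}^{n_0}$ with $|{\bf z}_j^T{\bf z}_{j'}|\le1/2$ for $j\ne j'$. Such vectors exist: for random signs, Hoeffding's inequality bounds the failure probability by $\binom J2\,2e^{-n_0/8}<1$. On a grid of $J+n_0$ points, let $V_j$ be spanned by
\begin{equation}
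 {\boldsymbol\phi}_j=\Big(\sqrt{2/3}\;{\bf e}_j,\ \sqrt{1/3}\;{\bf z}_j\Big),
\end{equation}
where ${\bf e}_j$ is a coordinate vector of $\mathbb{R}^J$. Each regime has a private peak and a weak signature in a shared region.

If $T$ is the shared region, then for $j\ne j'$
\begin{align*}
 \|{\bf P}(a{\boldsymbol\phi}_j-b{\boldsymbol\phi}_{j'})\|^2&\ge\tfrac16(|a|^2+|b|^2),\\
 \|a{\boldsymbol\phi}_j-b{\boldsymbol\phi}_{j'}\|^2&\le\tfrac76(|a|^2+|b|^2).
\end{align*}
Also $\|{\bf P}{\boldsymbol\phi}_j\|^2=1/3$. Thus $k_*\le n_0$ for $\rho_0=\gamma_0=1/3$ and $\nu_0=0$, and Theorem~\ref{thm:main} gives $O(\log^2J)$ sensors.

Now apply DEIM to ${\boldsymbol\phi}_1,\dots,{\boldsymbol\phi}_J$. Each mode vanishes at the peaks of its predecessors, so its interpolant is zero and its own peak is selected. Until all $J$ points have been placed, the last regime is invisible and $\rho=\gamma=0$. The cubic and quintic libraries of Ref.~\cite{SBK} give the same points, because their modes have the same zeros and peaks. Bounds based on leverage scores are also of order at least $J$, since each of the $J$ peaks has leverage $2/3$ in its own regime.

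\section{Libraries}\label{sec:libs}

\subsection{Matrix form of the requirements}

For a pair of regimes, let ${\bf C}=[{\bf\Phi}_j,\,-{\bf\Phi}_{j'}]$ have rows ${\bf c}_i$, and put $M_i={\bf c}_i^*{\bf c}_i$. Then $x^*(\sum_{i\in T}M_i)x=\|{\bf P}{\bf C}x\|^2$. The requirements (\ref{eq:adequate}) are therefore inequalities of the form $\sum_{i\in T}M_i\succeq B$:
\begin{itemize}
\item For $\rho$, take $B=\rho_0^2\,{\bf C}^*{\bf C}$ for each $j\le j'$.
\item For $\gamma$, take $B=\gamma_0^2\,\mathrm{diag}({\bf\Phi}_j^*{\bf\Phi}_j,0)$ for each $j\ne j'$.
\item For $\nu$, use ${\bf C}={\bf\Xi}_j$ and $B=\nu_0^2\,{\bf C}^*{\bf C}$ for each $j$.
\end{itemize}
There are $(3J^2+J)/2\le2J^2$ inequalities. After padding with zeros, all have order $2r$.

It is thus enough to consider the general system
\begin{equation}\label{eq:system}
 \sum_{i\in T}M_i^{(\kappa)}\succeq B^{(\kappa)},\qquad\kappa=1,\dots,K,
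\end{equation}
in which the $M_i^{(\kappa)}$ and $B^{(\kappa)}$ are arbitrary positive semidefinite $d\times d$ matrices. We assume that (\ref{eq:system}) has a solution, that the empty set is not one, and that $n\ge2$.

\subsection{A sampling estimate}

Let $M_1,\dots,M_n$ be positive semidefinite of order $d$, let $p$ be a probability vector, and let $0<\varepsilon<1$. Define
\[
 f(a)=\frac a{1+a},\qquad a_i(x)=x^*M_ix .
\]
Call a set $S\subseteq\{1,\dots,n\}$ \emph{deficient} if some witness $x\in\mathbb{C}^d$ satisfies
\begin{equation}\label{eq:deficient}
 \sum_{i\in S}a_i(x)<1,\qquad\sum_{i\notin S}p_i\,f(a_i(x))\ge\varepsilon .
\end{equation}
In words, $S$ sees little of a state that a fresh random sensor has a fair chance of seeing.

\begin{lemma}\label{lem:sample}
Let $S_t$ be the set of distinct indices among $t$ independent draws from $p$. For every integer $s\ge1$,
\begin{equation}
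 \Pr(S_{d+2s}\text{ is deficient})\le2^d\,e^{-\varepsilon s}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a witness $x_S$ for each deficient set $S$. There are finitely many such sets, so we can choose $\delta>0$ with
$\delta\|x_S\|^2+\sum_{i\in S}a_i(x_S)\le1$ for all of them. Put
\[
 D(S)=\det\Big(\delta I+\sum_{i\in S}M_i\Big),
\]
and let $m_0=d+s$ and $m=d+2s$. Write $\mathcal{E}_t$ for the event that $S_t$ is deficient. We bound the expectation of
\[
 Z_t={\bf 1}_{\mathcal{E}_t}\,\frac{D(S_{m_0})}{D(S_t)}
\]
at $t=m$ from above and from below.

For $A\succ0$, $M\succeq0$ and $x\ne0$,
\begin{align*}
 \frac{\det(A+M)}{\det A}&\ge1+\lambda_{\max}(A^{-1/2}MA^{-1/2})\\
 &\ge1+\frac{x^*Mx}{x^*Ax}.
\end{align*}
If $S$ is deficient and $i\notin S$, the choice $x=x_S$ gives
\[
 \frac{D(S)}{D(S\cup\{i\})}\le1-f(a_i(x_S)).
\]
For $i\in S$ the ratio equals one. By (\ref{eq:deficient}), its average over $i\sim p$ is at most $1-\varepsilon$. Every subset of a deficient set is deficient, so $\mathcal{E}_{t+1}\subseteq\mathcal{E}_t$. Hence $\mathbb{E}Z_{t+1}\le(1-\varepsilon)\mathbb{E}Z_t$ for $t\ge m_0$, and
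\begin{equation}\label{eq:forward}
 \mathbb{E}Z_m\le(1-\varepsilon)^s\le e^{-\varepsilon s}.
\end{equation}

For the lower bound, write $\delta I$ and each $M_i$ as sums of positive semidefinite matrices of rank one. The Cauchy--Binet formula gives
\[
 D(S)=\sum_{Q\subseteq S,\ |Q|\le d}c_Q,
\]
with coefficients $c_Q\ge0$ that do not depend on $S$. Condition on the multiset of the first $m$ draws. This determines $S_m$ and $\mathcal{E}_m$, and leaves the order of the draws uniformly random. For $Q\subseteq S_m$ with $|Q|\le d$, mark one occurrence of each element of $Q$. All marked draws are among the first $m_0$ with probability
\[
 \prod_{l=0}^{|Q|-1}\frac{m_0-l}{m-l}\ge2^{-d},
\]
because $2(m_0-l)-(m-l)=d-l\ge0$. The conditional expectation of $D(S_{m_0})$ is therefore at least $2^{-d}D(S_m)$. It follows that $\mathbb{E}Z_m\ge2^{-d}\Pr(\mathcal{E}_m)$, and (\ref{eq:forward}) completes the proof.
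\end{proof}

The estimate involves neither the norms of the $M_i$ nor a condition number. It also avoids the factor $\log(1/\varepsilon)$ of the classical $\varepsilon$-net theorem~\cite{HW}. Its hypothesis is in the spirit of the small-ball method~\cite{KM}. The second half of the proof is a backward analysis of the kind used in Refs.~\cite{GW,Cohen}, and the averaging of determinants over subsamples is familiar from volume sampling~\cite{DW}.

\section{Reweighting for sensor locations}\label{sec:sensors}

\begin{table*}[t]
\caption{\label{table:alg}Sensor selection for the system (\ref{eq:system}). Stages $k=1,2,\dots$ are run in order until a set is returned.}
\begin{center}
\begin{tabular}{|p{6cm}|p{10.4cm}|}
\hline
\multicolumn{2}{|c|}{\bf Initialization of stage $k$}\\ \hline
$\bullet$ reset the weights and the update counter & $w_i=1$ for all $i$, \quad $R=0$\\ \hline
$\bullet$ set the sample size & $m=d+2s$, \quad $s=4k\lceil d\ln2+\ln(2K)\rceil$\\ \hline
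\multicolumn{2}{|c|}{\bf Iteration loop (while $R\le14k\ln n$)}\\ \hline
1. normalize and find the heavy points & $p_i=w_i/\sum_lw_l$, \quad $H=\{i:\ p_i>1/(12k)\}$\\ \hline
2. draw a trial array & $S=$ the set of $m$ independent draws from $p$, \quad $T=H\cup S$\\ \hline
3. test the array & if $T$ satisfies (\ref{eq:system}), return $(T,k)$\\ \hline
4. find an unresolved direction & find $\kappa$ and $x$ with $\sum_{i\in T}x^*M_i^{(\kappa)}x<x^*B^{(\kappa)}x$\\ \hline
5. compute the signal still required & $b=x^*B^{(\kappa)}x-\sum_{i\in H}x^*M_i^{(\kappa)}x>0$\\ \hline
6. score the locations & $a_i=x^*M_i^{(\kappa)}x/b$ for $i\notin H$, \quad $a_i=0$ for $i\in H$\\ \hline
7. update if the mean score is small & if $\sum_ip_if(a_i)\le1/(3k)$, set $w_i\leftarrow w_i(1+f(a_i))$ for all $i$, and $R\leftarrow R+1$\\ \hline
\end{tabular}
\end{center}
\end{table*}

The algorithm is given in Table~\ref{table:alg}. Stage $k$ either produces an array or proves that no $k$ sensors suffice. For a library, the vector $x$ in step 4 contains the modal coefficients of two states that are poorly separated, or of a nonlinear term that is poorly observed.

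\begin{theorem}\label{thm:general}
Let $k_*$ be the smallest size of a solution of (\ref{eq:system}). The algorithm returns a solution $T$ and an integer $k\le k_*$ with
\[
 |T|\le(7d+8\ln K+26)\,k .
\]
The expected number of iterations is $O(k_*^2\ln n)$, and the expected running time is polynomial.
\end{theorem}

\begin{proof}
\emph{Size.} Since $|H|<12k$, every trial array satisfies
\begin{align*}
 |T|&\le12k+d+8k\big(d\ln2+\ln(2K)+1\big)\\
 &\le(7d+8\ln K+26)\,k .
\end{align*}

\emph{An iteration returns or updates with probability at least $1/2$.} Condition on the current weights. For each $\kappa$, apply Lemma~\ref{lem:sample} with $\varepsilon=1/(4k)$ to the matrices $M_i^{(\kappa)}$, replaced by zero for $i\in H$. The probability that $S$ is deficient for some $\kappa$ is at most $K2^de^{-s/(4k)}\le1/2$.

Suppose that $S$ is deficient for no $\kappa$ and that step 4 is reached. The scores in step 6 are the numbers $a_i(x/\sqrt b)$ of the lemma, and step 4 says that $\sum_{i\in S}a_i<1$. The second condition in (\ref{eq:deficient}) must therefore fail:
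\[
 \sum_{i\notin S}p_if(a_i)<\frac1{4k}.
\]
The scores vanish on $H$, and $f(a)\le a$, so
\[
 \sum_{i\in S}p_if(a_i)\le\frac1{12k}\sum_{i\in S}a_i<\frac1{12k}.
\]
The total is less than $1/(3k)$, and step 7 performs an update.

\emph{A stage with $k\ge k_*$ makes at most $14k\ln n$ updates.} Let $T_*$ be an optimal set. At any update, its feasibility gives
\[
 \sum_{i\in T_*\setminus H}x^*M_i^{(\kappa)}x\ge b,
\]
so that $\sum_{i\in T_*}a_i\ge1$. The function $f$ is increasing and subadditive. Hence $\sum_{i\in T_*}f(a_i)\ge f(1)=1/2$, and the product of the weights in $T_*$ grows by a factor of at least $3/2$. The sum of all weights grows by a factor of at most $1+1/(3k)$. After $R$ updates,
\[
 (3/2)^R\le\prod_{i\in T_*}w_i\le\Big(\sum_iw_i\Big)^k\le n^ke^{R/3}.
\]
Since $\ln(3/2)-1/3>1/14$, we obtain $R\le14k\ln n$.

\emph{Running time.} Stage $k_*$ can thus end only by returning a set, so $k\le k_*$. Stage $k$ takes at most $2(14k\ln n+2)$ iterations in expectation, and summation over $k$ gives the stated count. Steps 3 and 4 are carried out exactly by symmetric Gaussian elimination. The scores are then rational numbers of polynomial length, and each weight is a product of polynomially many such factors. Sampling from a rational distribution takes expected polynomial time.
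\end{proof}

Theorem~\ref{thm:main} follows by taking $d=2r$ and $K\le2J^2$, since $26+8\ln2<32$.

Theorem~\ref{thm:general} places no restriction on the ranks of the $M_i^{(\kappa)}$. It therefore also covers sensors that record several channels or a window of time. The pointwise nonlinear measurements of Ref.~\cite{SBK} are covered as well. They are point readings of a vector modeled by $W_j$, so it is enough to define $\gamma$ with $W_j$ in place of $V_j$. Imposing both versions of $\gamma$ at most doubles $K$.

\section{Classification}\label{sec:class}

Suppose that the array records
\begin{equation}\label{eq:data}
 {\bf y}={\bf P}{\bf u}+{\boldsymbol\eta},\qquad{\bf u}\in V_j,
\end{equation}
with arbitrary noise ${\boldsymbol\eta}$. We select a regime $\hat\jmath$ that minimizes the distance from ${\bf y}$ to ${\bf P}V_{\hat\jmath}$. This is the usual smallest-residual rule. The distance to ${\bf P}V_j$ is at most $\|{\boldsymbol\eta}\|$, while the distance to any other ${\bf P}V_{j'}$ is at least $\gamma(T)\|{\bf u}\|-\|{\boldsymbol\eta}\|$. Consequently
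\begin{equation}\label{eq:class}
 \|{\boldsymbol\eta}\|<\tfrac12\gamma(T)\|{\bf u}\|\quad\Longrightarrow\quad\hat\jmath=j .
\end{equation}

No other rule does much better. Say that a classifier has \emph{tolerance} $\tau>0$ if it is correct for all data (\ref{eq:data}) with $\|{\boldsymbol\eta}\|<\tau\|{\bf u}\|$. We claim that this forces $\gamma(T)\ge\tau$. Otherwise there are ${\bf u}\in V_j$ and ${\bf v}\in V_{j'}$, with $j\ne j'$, such that $\|{\bf P}({\bf u}-{\bf v})\|<\tau\|{\bf u}\|$. After a small perturbation we may assume ${\bf v}\ne0$. The reading ${\bf P}{\bf v}$ would then have to receive both labels.

\section{Reconstruction and the Galerkin-POD Approximation}\label{sec:recon}

With the regime selected, the state is estimated by
\begin{equation}\label{eq:recon}
 \hat{\bf u}={\bf\Phi}_{\hat\jmath}({\bf P}{\bf\Phi}_{\hat\jmath})^\dagger{\bf y}.
\end{equation}
The choice of $\hat\jmath$ ensures that $\|{\bf P}\hat{\bf u}-{\bf y}\|\le\|{\boldsymbol\eta}\|$. Therefore
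\begin{equation}\label{eq:error}
 \|\hat{\bf u}-{\bf u}\|\le\frac{2\|{\boldsymbol\eta}\|}{\rho(T)},
\end{equation}
whether or not the label is correct. If the true state is ${\bf u}+{\bf h}$, where ${\bf h}$ is a POD truncation error, then (\ref{eq:class}) and (\ref{eq:error}) hold with ${\boldsymbol\eta}+{\bf P}{\bf h}$ in place of ${\boldsymbol\eta}$.

Conversely, say that a decoder has \emph{amplification} $\Lambda$ if its error is at most $\Lambda\|{\boldsymbol\eta}\|$ for all data (\ref{eq:data}). For library states ${\bf u}$ and ${\bf v}$, the reading ${\bf P}({\bf u}+{\bf v})/2$ can arise from either one with noise of norm $\|{\bf P}({\bf u}-{\bf v})\|/2$. The triangle inequality gives $\|{\bf u}-{\bf v}\|\le\Lambda\|{\bf P}({\bf u}-{\bf v})\|$, so $\rho(T)\ge1/\Lambda$. These elementary observations turn Theorem~\ref{thm:main} into a comparison with every possible method.

\begin{corollary}
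Suppose that some $k'$ point sensors admit a classifier with tolerance $\tau$ and a decoder with amplification $\Lambda$, of any form and computational cost. Run the algorithm with $\gamma_0=\tau$, $\rho_0=1/\Lambda$ and $\nu_0=0$. It returns at most $(14r+16\ln J+32)k'$ sensors for which the smallest-residual rule has tolerance $\tau/2$ and (\ref{eq:recon}) has amplification $2\Lambda$.
\end{corollary}

The estimate (\ref{eq:recon}) initializes the Galerkin-POD model of the selected regime. If $\nu_0>0$ is also imposed, the same sensors serve to evaluate its nonlinear term. Write $F={\bf w}+{\bf g}$ with ${\bf w}\in W_j$ and ${\bf g}\perp W_j$. The map (\ref{eq:deim}) fixes ${\bf w}$ and sends ${\bf g}$ to an element of $W_j$ of norm at most $\|{\bf g}\|/\nu_0$. This gives the standard bound
\begin{equation}
 \|F-\widehat F\|\le\sqrt{1+\nu_0^{-2}}\ \mathrm{dist}(F,W_j)
\end{equation}
in all regimes simultaneously.

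\section{Limits on sensor selection}\label{sec:limits}

We now prove Theorem~\ref{thm:hard}, using two results of Dinur and Steurer~\cite{DS}.

The first states that, for every $\alpha>0$, it is NP-hard to approximate Set Cover within $(1-\alpha)\ln N$, where $N$ is the size of the instance.

The second concerns Label Cover. An instance consists of a bipartite multigraph with edge set $E$, an alphabet $\Sigma$, and a possibly partial map $\pi_e$ from $\Sigma$ to itself for each edge $e=(a,b)$. A labeling of the vertices satisfies $e$ if $\pi_e$ sends the label of $a$ to that of $b$. Let $N\ge|E|,|\Sigma|$ be the size of the instance. For every constant $c>0$, it is NP-hard to distinguish instances in which all edges can be satisfied from those in which at most a fraction $(\log N)^{-c}$ can be.

\subsection{Separating the regimes}

It is convenient to construct libraries in which each regime is observed individually. Given real bases for subspaces $U_1,\dots,U_J$ on some grid, put
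\[
 \lambda(T_0)=\min_j\ \inf_{0\ne U\in U_j}\frac{\|{\bf P}_{T_0}U\|}{\|U\|}.
\]
Take two copies of the grid, and define $V_j=\{(U,jU):U\in U_j\}$.

\begin{lemma}\label{lem:double}
If $T$ consists of both copies of $T_0$, then $\rho(T)$ and $\gamma(T)$ are at least $\lambda(T_0)/(4J^2)$. If $T$ is arbitrary and $T_0$ is its projection to the original grid, then $\rho(T)$ and $\gamma(T)$ are at most $\lambda(T_0)$.
\end{lemma}

\begin{proof}
For $j\ne j'$, the matrix with rows $(1,-1)$ and $(j,-j')$ has determinant of modulus at least one and norm at most $2J$. Its smallest singular value is at least $1/(2J)$. Applying this at each point of $T_0$ to ${\bf u}=(U,jU)$ and ${\bf v}=(U',j'U')$ gives
\begin{align*}
 \|{\bf P}({\bf u}-{\bf v})\|^2&\ge\frac{\lambda(T_0)^2}{4J^2}\big(\|U\|^2+\|U'\|^2\big)\\
 &\ge\frac{\lambda(T_0)^2}{8J^4}\big(\|{\bf u}\|^2+\|{\bf v}\|^2\big).
\end{align*}
Since $\|{\bf u}-{\bf v}\|^2\le2(\|{\bf u}\|^2+\|{\bf v}\|^2)$, both lower bounds follow for these pairs. For $j=j'$, the ratio defining $\rho$ is at least $\lambda(T_0)$. The upper bounds follow by taking ${\bf v}=0$.
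\end{proof}

\subsection{Dependence on the number of regimes}

Take a Set Cover instance with $J\le N$ elements. Use one grid point for each set, and let $U_j$ be spanned by the indicator of the sets containing element $j$. A cover has $\lambda\ge N^{-1/2}$, and any other collection has $\lambda=0$.

Apply Lemma~\ref{lem:double} with threshold $1/(4NJ^2)$. Then $k_*$ is at most twice the minimum size of a cover, and any array with $\rho>0$ or $\gamma>0$ projects to a cover. A factor $\frac13\ln J$ for sensors would give a factor $\frac23\ln N$ for Set Cover. Instances with $J<J_0$ can be solved directly, so this proves part (a).

\subsection{Dependence on the rank}

For part (b) we use the list form of Label Cover~\cite{Kortsarz}, and enforce each edge by a linear dependence, as in a span program~\cite{KW}. To keep the rank low and the coefficients small, labels are encoded as edges of a forest. This device comes from perfect hashing~\cite{CHM}.

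\begin{lemma}\label{lem:forest}
Let $\ell\ge2$ be a power of two, and let $q=4\ell$. In time $\mathrm{poly}(|\Sigma|)\,2^{O(\log^2\ell)}$ one can construct a family $\mathcal{H}$ of at most $|\Sigma|\,2^{O(\log^2\ell)}$ maps from $\Sigma$ to the edges of the complete bipartite graph $K_{q,q}$ with the following property. Every set of at most $\ell$ labels is mapped injectively onto a forest by some $h\in\mathcal{H}$.
\end{lemma}

\begin{proof}
Identify the edges with the field $\mathbb{F}$ of order $q^2$. Embed $\Sigma$ in a binary field $\mathbb{F}'$ with $q^2\le|\mathbb{F}'|\le\max(2|\Sigma|,q^2)$, and fix an $\mathbb{F}_2$-linear surjection $\psi:\mathbb{F}'\to\mathbb{F}$. Let $g=\log_2\ell+2$. The family consists of the maps $\sigma\mapsto G(\psi(\omega\sigma))$, where $\omega\in\mathbb{F}'$ and $G$ is a polynomial over $\mathbb{F}$ of degree less than $g$.

Fix at most $\ell$ labels. For random $\omega$, two of them collide under $\sigma\mapsto\psi(\omega\sigma)$ with probability $q^{-2}$. Some $\omega$ therefore gives no collisions. For this $\omega$ and random $G$, any $g$ of the resulting edges are independent and uniform.

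If the edges contain a cycle, with a repeated edge counted as a cycle of length two, then they contain a cycle of length at most $g$ or a path of length $g$. An ordered list of $i\le g$ labels forms a cycle with probability at most $2q^{-i}$. A list of $g$ labels forms a path with probability at most $2q^{1-g}$. The expected number of these configurations is at most
\[
 2\sum_{i\ge2}4^{-i}+2\ell\,4^{1-g}=\frac16+\frac1{2\ell}<1 .
\]
Some $G$ therefore gives a forest.
\end{proof}

\emph{Construction.} Start with a Label Cover instance with $c=2\theta+3$ and $N$ large. Let $\ell$ be a power of two with $(\log N)^{\theta+1}\le\ell<2(\log N)^{\theta+1}$. In the unsatisfiable case, every labeling then satisfies less than a fraction $1/\ell^2$ of the edges. Repeating all edges equally if necessary, assume $|E|\ge16\ell$. Put $q=4\ell$ and $\mu=N^{-65}$.

Replace each vertex $v$ by $\deg(v)$ copies, for a total of $2|E|$ copies. The grid consists of
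\begin{itemize}
\item a label point $(v',\sigma)$ for each copy $v'$ and each $\sigma\in\Sigma$;
\item $2q$ anchor points, one for each vertex of $K_{q,q}$;
\item $N\mu^{-4}$ background points.
\end{itemize}
There is one regime for each choice of an edge $e=(a,b)$, copies $a'$ and $b'$ of its endpoints, and a map $h\in\mathcal{H}$. Its states are parametrized by $t\in\mathbb{C}$ and $y\in\mathbb{C}^{2q}$. Write $y[\sigma]$ for the sum of the entries of $y$ at the two ends of $h(\sigma)$. The state $U$ has the values
\begin{equation}\label{eq:state}
\begin{array}{ll}
 t+y[\pi_e(\sigma)]\quad&\text{at }(a',\sigma),\text{ if }\pi_e(\sigma)\text{ is defined},\\
 y[\sigma]&\text{at }(b',\sigma),\\
 \mu y_i&\text{at anchor }i,\\
 \mu t&\text{at each background point},
\end{array}
\end{equation}
and vanishes elsewhere.

The rank is $r=8\ell+1$. Since $|\mathcal{H}|\le N^2$ for large $N$, we have $J\le N^5$ and hence $r\ge(\ln J)^\theta$. Also $J\ge|E|\ge J_0$. The construction takes polynomial time. Using $|y[\sigma]|^2\le2\|y\|^2$, we obtain
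\begin{equation}\label{eq:norms}
 \frac N{\mu^2}|t|^2\le\|U\|^2\le\frac{7N}{\mu^2}\Big(\frac{|t|^2}2+\mu^2\|y\|^2\Big).
\end{equation}

\emph{Satisfiable instances.} Let $T_0$ contain all anchors and, for every copy, the point of its label in a satisfying labeling. In each regime, two of these points read $t+y[\sigma]$ and $y[\sigma]$ for the same $\sigma$. Thus
\[
 \|{\bf P}_{T_0}U\|^2\ge\frac{|t|^2}2+\mu^2\|y\|^2,
\]
and (\ref{eq:norms}) gives $\lambda(T_0)\ge\mu/\sqrt{7N}$. Apply Lemma~\ref{lem:double}, and set the threshold for $\rho$ or $\gamma$ equal to
\begin{equation}\label{eq:threshold}
 \frac\mu{12NJ^2}\ge\frac{\mu}{12N^{11}} .
\end{equation}
We conclude that $k_*\le4|E|+4q\le5|E|$. The full grid is adequate whether or not the instance is satisfiable.

\emph{Unsatisfiable instances.} Let $T_0$ be any set of at most $\ell|E|/2$ points. For each vertex $v$, choose a copy with the fewest selected label points, and let $L(v)$ be the set of their labels. Then
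\[
 \sum_{(a,b)\in E}\big(|L(a)|+|L(b)|\big)=\sum_v\deg(v)|L(v)|\le\frac{\ell|E|}2 .
\]
At least half of the edges therefore have $|L(a)|+|L(b)|\le\ell$. Suppose that $\pi_e(L(a))$ met $L(b)$ for all of them. Choosing labels uniformly from the nonempty lists would satisfy each such edge with probability at least $4/\ell^2$. Some labeling would then satisfy a fraction $2/\ell^2$ of all edges, which is impossible.

Hence there is an edge for which $\pi_e(L(a))$ and $L(b)$ are disjoint and have at most $\ell$ elements in total. Choose $h$ mapping their union injectively onto a forest, and consider the regime given by this edge, the chosen copies, and $h$. On a forest, the edge sums can be prescribed freely. Assign zero to a root of each tree and to all unused vertices, and propagate so that
\[
 y[\sigma]=-1\ \text{ on }\pi_e(L(a)),\qquad y[\sigma]=0\ \text{ on }L(b).
\]
This gives $|y_i|\le\ell$ for every $i$.

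With $t=1$, the state (\ref{eq:state}) vanishes at every selected label point. The anchors and the background contribute
\[
 \|{\bf P}_{T_0}U\|^2\le\mu^2\big(2q\ell^2+|T_0|\big)\le\mu^2N^2 .
\]
By (\ref{eq:norms}), $\lambda(T_0)\le\mu^2\sqrt N$. Lemma~\ref{lem:double} shows that every array of at most $\ell|E|/2$ sensors on the doubled grid has $\rho,\gamma\le\mu^2\sqrt N$.

The ratio of this bound to the threshold (\ref{eq:threshold}) is at most $12\mu N^{12}=12N^{-53}$. The doubled grid has $n\le4N\mu^{-4}=4N^{261}$ points, so the ratio is less than $n^{-1/5}$ for large $N$.

Finally, $\frac r{100}\cdot5|E|\le\ell|E|/2$. On a satisfiable instance, an algorithm as in part (b) would return at most $\ell|E|/2$ sensors meeting the threshold to within $n^{1/5}$. On an unsatisfiable instance no such array exists. Since an array can be checked in polynomial time, the algorithm would distinguish the two cases. This completes the proof of Theorem~\ref{thm:hard}.

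\section{Conclusions and Outlook}\label{sec:conclusion}

We have shown that one efficiently computed array can (i) classify the regime, (ii) reconstruct the state, and (iii) evaluate the nonlinear terms of a ROM, using a number of sensors within a factor $O(r+\log J)$ of the minimum for the given library. The prescribed thresholds are met exactly, and each run certifies a lower bound on the optimum. Under a standard complexity assumption, both terms in the factor are unavoidable. The near-optimality observed by Sargsyan, Brunton and Kutz thus has a rigorous counterpart, although it is not a general property of the DEIM points.

The results have a definite scope. They are guarantees over entire subspaces, which is more demanding than classifying a set of test snapshots. The gain over rounding the whole library occurs when $J$ is large compared with $r$. For a small library, such as the six Ginzburg-Landau regimes of Ref.~\cite{SBK}, our constants are too large for (\ref{eq:main}) to be informative, and no numerical comparison has been made here. It remains open whether the same factor can be reached deterministically, and what the best leading constants are.

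\begin{thebibliography}{99}
\bibitem{SBK} S. Sargsyan, S. L. Brunton and J. N. Kutz, arXiv:1501.04590 (2015).
\bibitem{HLBR} P. Holmes, J. L. Lumley, G. Berkooz and C. W. Rowley, \emph{Turbulence, Coherent Structures, Dynamical Systems and Symmetry}, 2nd ed. (Cambridge, 2012).
\bibitem{BTBK} S. L. Brunton, J. H. Tu, I. Bright and J. N. Kutz, SIAM J. Appl. Dyn. Syst. {\bf 13}, 1716 (2014).
\bibitem{Kramer} B. Kramer, P. Grover, P. Boufounos, M. Benosman and S. Nabi, arXiv:1510.02831.
\bibitem{LuDo} Y. M. Lu and M. N. Do, IEEE Trans. Signal Process. {\bf 56}, 2334 (2008).
\bibitem{BD} T. Blumensath and M. E. Davies, IEEE Trans. Inf. Theory {\bf 55}, 1872 (2009).
\bibitem{deim} S. Chaturantabut and D. C. Sorensen, SIAM J. Sci. Comput. {\bf 32}, 2737 (2010).
\bibitem{qdeim} Z. Drma\v{c} and S. Gugercin, SIAM J. Sci. Comput. {\bf 38}, A631 (2016).
\bibitem{Manohar} K. Manohar, B. W. Brunton, J. N. Kutz and S. L. Brunton, arXiv:1701.07569.
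\bibitem{ACD} B. Adcock, J. M. Cardenas and N. Dexter, \emph{A unified framework for learning with nonlinear model classes from arbitrary linear samples}, Proc. ICML (2024).
\bibitem{DKT} F. Dai, E. Kosov and V. Temlyakov, arXiv:2603.02459.
\bibitem{Kathuria} T. Kathuria, arXiv:2609.21279.
\bibitem{OR} S. E. Otto and C. W. Rowley, arXiv:2101.11162.
\bibitem{ALSW} Z. Allen-Zhu, Y. Li, A. Singh and Y. Wang, Math. Program. {\bf 186}, 439 (2021).
\bibitem{LZ} L. C. Lau and H. Zhou, arXiv:2003.07810.
\bibitem{JOPT} A. Jadbabaie, A. Olshevsky, G. J. Pappas and V. Tzoumas, arXiv:1710.10244.
\bibitem{BX} N. Bansal and Y. Xu, arXiv:2608.05468.
\bibitem{Clarkson} K. L. Clarkson, J. ACM {\bf 42}, 488 (1995).
\bibitem{BG} H. Br\"onnimann and M. T. Goodrich, Discrete Comput. Geom. {\bf 14}, 463 (1995).
\bibitem{Carr} R. D. Carr, L. K. Fleischer, V. J. Leung and C. A. Phillips, Proc. SODA, 106 (2000).
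\bibitem{KY} S. G. Kolliopoulos and N. E. Young, J. Comput. Syst. Sci. {\bf 71}, 495 (2005).
\bibitem{HW} D. Haussler and E. Welzl, Discrete Comput. Geom. {\bf 2}, 127 (1987).
\bibitem{KM} V. Koltchinskii and S. Mendelson, arXiv:1312.3580.
\bibitem{GW} B. G\"artner and E. Welzl, Discrete Comput. Geom. {\bf 25}, 569 (2001).
\bibitem{Cohen} M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford, \emph{Uniform sampling for matrix approximation}, Proc. ITCS (2015).
\bibitem{DW} M. Derezi\'nski and M. K. Warmuth, \emph{Reverse iterative volume sampling for linear regression}, J. Mach. Learn. Res. {\bf 19} (2018).
\bibitem{DS} I. Dinur and D. Steurer, arXiv:1305.1979, Corollaries 1.4 and 1.5.
\bibitem{Kortsarz} G. Kortsarz, Algorithmica {\bf 30}, 432 (2001).
\bibitem{KW} M. Karchmer and A. Wigderson, Proc. Structure in Complexity Theory, 102 (1993).
\bibitem{CHM} Z. J. Czech, G. Havas and B. S. Majewski, Inf. Process. Lett. {\bf 43}, 257 (1992).
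\end{thebibliography}

\end{document}
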